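\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Cons}{\mathrm{Cons}}
\newcommand{\Pot}{\mathrm{Pot}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

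\title{\bf Potentials for Conformal Correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We solve the conservation equations for conformal correlators of $n \geq 4$ points, in all dimensions $d \geq 3$ and for currents of any spin and depth. Locally, the solutions are the curls of unconstrained conformal correlators. There are two exceptional cases, where we determine the obstruction. For $d=3$, the dimension of cosmology, we obtain a closed formula for the general solution in terms of building blocks and $2^n$ free functions.
\end{abstract}

\section{Introduction}

Fix $n$ distinct points $x_1,\ldots,x_n$ in $\RR^3$. A correlator of $n$ currents of spin one is a tensor field $\Psi^{a_1 \cdots a_n}(x_1,\ldots,x_n)$ that transforms under conformal maps like a product of $n$ vector fields of scaling dimension two. It is {\em conserved} if
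\begin{equation}\label{eq:cons}
\sum_{a_i=1}^3 \,\frac{\partial}{\partial x_i^{a_i}}\, \Psi^{a_1 \cdots a_n} \,\,=\,\, 0 \qquad \hbox{for $\,i=1,\ldots,n$.}
\end{equation}
For $n=4$, these are $108$ partial differential equations for $81$ functions of two cross-ratios. Some solutions are easy to write down. Take any conformally covariant tensor field $\Phi$ which has scaling dimension one at each point, and set
\begin{equation}\label{eq:curl}
\Psi \,\,=\,\, \curl_1 \curl_2 \cdots \curl_n \Phi .
\end{equation}
We call $\Phi$ a {\em potential} for $\Psi$. Does every solution of (\ref{eq:cons}) have a potential?

\smallskip

The Poincar\'e lemma does not decide this, because the primitive it produces is not conformally covariant. In fact, the answer depends on the number of points:
\begin{itemize}
\item[$n=2$:] No. The only covariant $\Phi$ has curl zero, but (\ref{eq:cons}) has a nonzero solution.
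\vspace{-0.2cm}
\item[$n=3$:] No. Some solutions have nonzero flux through a small sphere, and curls do not.
\vspace{-0.2cm}
\item[$n=4$:] Yes, on a dense open set. Solutions with a global potential have finite codimension.
\vspace{-0.2cm}
\item[$n=5$:] Yes, near every configuration. For local solutions, one constant must vanish.
\vspace{-0.2cm}
\item[$n\geq 6$:] Yes, near every configuration, even if the solution is only defined locally.
\end{itemize}

This question arises in conformal field theory and in cosmology. In the embedding space formalism \cite{CPPR}, each point is an isotropic vector $P_i$, it carries an isotropic polarization vector $W_i$ with $P_i \cdot W_i = 0$, and correlators are assembled from building blocks $P_{ij},H_{ij},V_{i,jk}$. El Maazouz, Sturmfels and Sverrisd\'ottir \cite{EMSS} studied the Gram matrices of these vectors and the relations among the building blocks, as a foundation for bootstrapping correlators. Borovik, de Korte, Meurrens and Pavlov \cite{BKMP} proved that the building blocks suffice, and they took up the next constraint, namely conservation, for three points. This constraint is obeyed by the stress tensor of every local conformal field theory, and by the boundary correlators of gauge fields and gravitons in de Sitter space.

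For three points, conservation is a finite system of linear equations, with explicit solutions in \cite{Zhi}. Erdmenger and Osborn \cite{EO} used curls to construct the three-point structures whose Ward identities are trivial. For four or more points, one faces a large system of differential equations. Dymarsky \cite{Dym} discussed the problem of solving it, and he counted the functional degrees of freedom for four points. Kravchuk and Simmons-Duffin \cite{KSD} gave the count in general. Both works treat the equations as a Cauchy problem, and so does the numerical bootstrap \cite{DKKPS}. For $d=3$, solutions are produced by integrals over twistor space \cite{BMPR} or over the orthogonal Grassmannian \cite{ABLPR}. As far as we know, no covariant ansatz had been proved to give all solutions for $n \geq 4$.

We prove that the ansatz (\ref{eq:curl}) does so. The result can be made fully explicit for $d=3$. Besides $P_{ij} = P_i \cdot P_j$, we use one parity-even and one parity-odd building block:
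\begin{equation}\label{eq:blocks}
V_{i,jk} \,=\, \frac{(W_i \cdot P_j) P_{ik} - (W_i \cdot P_k) P_{ij}}{P_{jk}}
\qquad {\rm and} \qquad
Y_{i,jkl} \,=\, \frac{\det(P_i,W_i,P_j,P_k,P_l)}{\sqrt{|P_{jk}P_{jl}P_{kl}|}}.
\end{equation}
Abbreviate $V_i = V_{i,\,i+1\,i+2}$ and $Y_i = Y_{i,\,i+1\,i+2\,i+3}$, with indices modulo $n$. Near a generic configuration, every analytic correlator of $n \geq 4$ conserved currents of spins $s_1,\ldots,s_n$ equals
\begin{equation}\label{eq:formula}
\Psi \,\,=\,\, \curl_1 \cdots \curl_n \Biggl(\frac{1}{P_{12}P_{23}\cdots P_{n1}} \sum_{I \subseteq [n]} f_I \,\prod_{i \in I} Y_i V_i^{s_i-1} \prod_{i \notin I} V_i^{s_i} \Biggr).
\end{equation}
Here the $f_I$ are $2^n$ arbitrary conformally invariant functions, and $\curl_i$ is the Cotton operator for spin $s_i$. Thus the $625$ components of the four-point function of stress tensors are expressed through $16$ functions that satisfy no equations.

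The article is laid out as follows. Section \ref{sec2} introduces currents and potentials for all dimensions, spins and depths, and it states our main result, Theorem \ref{thm:main}. In Section \ref{sec3} we relate the existence of potentials to the dimensions of orbits of the conformal group. The tools are classical. Our diagram chase is a many-variable version of the proof of the local $\partial\bar\partial$-lemma; compare \cite{DH,Sch}.

Section \ref{sec4} treats four points. Theorem \ref{thm:four} gives a potential on a dense domain, and it identifies the obstruction in the two exceptional cases. Theorem \ref{thm:global} is a global statement. Section \ref{sec5} treats five or more points, and it solves the conservation equations with sources. In Section \ref{sec6} we reduce the potential to the smallest possible number of free functions, and we prove (\ref{eq:formula}).

In short, from four points onward, conformal symmetry and conservation can be made manifest at the same time. For $n \geq 5$ our results are local on the configuration space. We do not compute the ideal $I_{n,5}$ of relations sought in \cite{EMSS}. The formula (\ref{eq:formula}) does not need it, since its $2^n$ monomials are linearly independent over the invariant functions.

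\section{Currents and Their Curls}
\label{sec2}

Fix $d \geq 3$. The sphere $\Sph^d = \RR^d \cup \{\infty\}$ is the set of isotropic lines in $\RR^{d+1,1}$. Let $G$ be the identity component of $\SO(d+1,1)$, and let $\fg$ be its Lie algebra. A {\em field} of type $\rho$ and dimension $\Delta$ is a section of a homogeneous vector bundle on $\Sph^d$. The fiber is the complex $\SO(d)$-module $\rho$, and dilatations act on it with weight $\Delta$. We normalize weights so that one-forms have $\Delta = 1$. The traceless tensors with a Young diagram of one or two rows are denoted by $[s]$ and $[s,s']$. Unless stated otherwise, all results hold both for smooth sections and for real analytic sections.

Fix integers $1 \leq \ell \leq s$ and set $s' = s-\ell+1$. A {\em current} of spin $s$ and order $\ell$ is a field $J$ of type $[s]$ and dimension $d-2+s'$. Its {\em divergence} is
$$ \dv J \,\,=\,\, \partial^{a_1} \cdots \partial^{a_\ell} J_{a_1 \cdots a_s}. $$
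The equation $\dv J = 0$ is ordinary conservation for $\ell = 1$. For $\ell > 1$ it is partial conservation of depth $s-\ell$, which describes partially massless fields \cite{DNW}.

If $d \geq 4$ then a {\em potential} for $J$ is a field $C$ of type $[s,s']$ and dimension $d-2$, with
$$ (\curl C)_{a_1 \cdots a_s} \,\,=\,\, \partial^{b_1} \cdots \partial^{b_{s'}} C_{a_1 \cdots a_s,\, b_1 \cdots b_{s'}} . $$
If $d=3$ then a potential is a field of type $[s]$ and dimension $2-s'$, and $\curl$ is the invariant operator of order $2s'-1$ that takes it to a current. This is the curl of vector calculus for $s=1$, and it is the linearized Cotton tensor for $s=2$, $\ell=1$.

These operators form the tail of a Bernstein--Gelfand--Gelfand complex. We use the following known result; see \cite{CSS}, and \cite[Theorem 3.6 and Section 5]{CD} for the homotopy.

\begin{proposition}\label{prop:BGG}
Let $K$ be the irreducible $G$-module with highest weight $(s-1,s-\ell)$. There is a complex of homogeneous bundles on $\Sph^d$ and $G$-invariant differential operators $D$,
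\begin{equation}\label{eq:BGG}
\cB^0 \,\longrightarrow\, \cB^1 \,\longrightarrow\, \cdots \,\longrightarrow\, \cB^{d-2} \,\xrightarrow{\,\curl\,}\, \cB^{d-1} \,\xrightarrow{\,\dv\,}\, \cB^d,
\end{equation}
in which $\cB^{d-2}$ and $\cB^{d-1}$ are the bundles of potentials and of currents. This complex is homotopy equivalent to the de Rham complex of $K$-valued forms on $\Sph^d$. The chain maps and the homotopies are $G$-invariant differential operators.
\end{proposition}

On $\RR^d$, each $D$ is homogeneous with constant coefficients. If $d=3$ then $\cB^0$ has type $[s-\ell]$ and dimension $1-s$, and the first operator takes the traceless symmetric part of the $\ell$th derivative. In physics terms, $K$ is a space of Killing tensors, and the homotopy equivalence turns a conserved current into a closed $(d-1)$-form, its Noether current.

Let $\Conf_n$ be the manifold of $n$-tuples $x$ of distinct points on $\Sph^d$. The group $G$ acts on it transitively for $n \leq 3$ and properly for $n \geq 3$. The stabilizer of three points is the group $\SO(d-1)$ which fixes the circle through them. For $n \geq 3$, the stabilizer $G_x$ is the connected group $\SO(d+2-b)$, where $b$ is the dimension of the span of $P_1,\ldots,P_n$. We write $c(x)$ for the codimension of the orbit $Gx$ in $\Conf_n$. We call $x$ {\em principal} if $c(x)$ is minimal, and {\em concyclic} if its points lie on one circle.

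Fix $1 \leq m \leq n$. At each point $i \leq m$ we place a current of spin $s_i$ and order $\ell_i$, with complex $\cB_i^\bullet$ and module $K_i$. At the other points we place fields of any type and dimension. We set $K_S = \bigotimes_{i \in S} K_i$ for $S \subseteq [m]$, and $\KK = K_{[m]}$. A {\em correlator} $\Psi$ is a $G$-invariant section of the exterior tensor product of these $n$ bundles, over an invariant open subset of $\Conf_n$. It is {\em conserved} if $\dv_i \Psi = 0$ for all $i \leq m$. A {\em potential} $\Phi$ is an invariant section of the product in which each $\cB_i^{d-1}$ is replaced by $\cB_i^{d-2}$. Then
$$ \curl \Phi \,\,:=\,\, \curl_1 \cdots \curl_m \Phi $$
is a conserved correlator. It is zero if $\Phi$ is {\em pure gauge}, that is, if $\Phi = \sum_i D_i \lambda_i$ for some invariant sections $\lambda_i$. In the notation of \cite{EMSS}, the tensor structures of potentials come from Gram matrices with zero blocks of size $k=2$ when $d=3$, and of size $k=3$ when $d \geq 4$.

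\begin{theorem}\label{thm:main}
Let $d \geq 3$ and $n \geq 4$, and assume $(n,m) \neq (4,d)$. Let $\Psi$ be a conserved correlator on $\Conf_n$. Every configuration has an invariant open neighborhood on which $\Psi = \curl \Phi$ for some potential $\Phi$. For $n=4$, this neighborhood can be chosen to be dense.
\end{theorem}

The proof occupies the next three sections. The two excluded cases are $n=4$ with $m=d=3$ or $m=d=4$. They are settled in Theorem \ref{thm:four}. The following example shows that the potential of a rational correlator may involve logarithms.

\begin{example}[$n=m=4$, spin one]
Here (\ref{eq:BGG}) is the de Rham complex. The two-point function is $\omega_{ij}^{d-1}$, where $\omega_{ij} = d_i d_j \log |P_{ij}|$. It has no potential. However, consider
$$ \Phi \,\,=\,\, \log \frac{P_{12}P_{34}}{P_{13}P_{24}} \,\cdot\, \log \frac{P_{12}P_{34}}{P_{14}P_{23}} \,\cdot\, \omega_{12}^{d-2}\, \omega_{34}^{d-2}. $$
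When the logarithms are expanded, only the products $\log |P_{12}| \log |P_{34}|$ depend on all four points. Hence $\curl \Phi$ is a nonzero multiple of the disconnected correlator $\omega_{12}^{d-1} \omega_{34}^{d-1}$.
\end{example}

\section{From Conservation Laws to Homological Algebra}
\label{sec3}

We work either on a fixed invariant open subset of $\Conf_n$, or with {\em germs along} an orbit $Gx$. The latter means that we take the direct limit over all invariant neighborhoods of $x$. For $q \in \{0,\ldots,d\}^m$, let $A^q$ be the space of invariant sections of the product bundle with factor $\cB_i^{q_i}$ at each $i \leq m$, and with the given fields at the other points. The operators $D_1,\ldots,D_m$ commute. Let $A$ be the total complex, and let $A^+$ be the subcomplex where all $q_i \geq d-1$. The lowest degree in $A^+$ is
$$ \kappa \,\,=\,\, m(d-1). $$
Hence $H^\kappa(A^+)$ is the space $\Cons$ of conserved correlators. We write $\Pot$ for the space of potentials modulo those that are pure gauge.

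For a nonempty subset $S \subseteq [m]$, we set $T = [n] \backslash S$. A product $E$ of bundles at the points in $T$ is {\em admissible} if its factor at each $j \leq m$ is $\cB_j^{q_j}$ for some $q_j \leq d-2$, and its other factors are the given fields. Let $A_{S,E}$ be the total complex of invariant sections of $(\boxtimes_{i \in S} \cB_i^\bullet) \boxtimes E$. Its differential involves only the points in $S$. For $S = [m]$, this is $A$.

\begin{lemma}\label{lem:cube}
{\rm (a)} Suppose that $H^p(A_{S,E}) = 0$ for all $p \geq |S|(d-1)$, all nonempty proper subsets $S \subset [m]$ and all admissible $E$. Then $H^{\kappa+1}(A^+) \cong H^{\kappa+1}(A)$, and there is an exact sequence
\begin{equation}\label{eq:exact}
\Pot \,\xrightarrow{\,\curl\,}\, \Cons \,\longrightarrow\, H^\kappa(A) \,\longrightarrow\, 0 .
\end{equation}
{\rm (b)} Suppose that $H^\bullet(A_{S,E})$ is finite-dimensional for all nonempty $S \subseteq [m]$ and all admissible $E$. Then the kernel and the cokernel of $\,\curl : \Pot \rightarrow \Cons$ are finite-dimensional.
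\end{lemma}

\begin{proof}
For any $S \subseteq [m]$, let $A(S)$ be the quotient complex of $A$ which retains only the summands $A^q$ with $q_j \leq d-2$ for all $j \in [m] \backslash S$. Set $C_j = \bigoplus_{|S| = m-j} A(S)$. The projections, with alternating signs, give a sequence of complexes
$$ 0 \,\longrightarrow\, A^+ \,\longrightarrow\, C_0 \,\longrightarrow\, C_1 \,\longrightarrow\, \cdots \,\longrightarrow\, C_m \,\longrightarrow\, 0 , \qquad \hbox{where $C_0 = A$.} $$
This is exact. Indeed, the contribution of $A^q$ to $C_\bullet$ is $A^q$ tensored with the augmented cochain complex of the simplex on $\{j : q_j \leq d-2\}$. That complex is exact unless the set is empty, and the set is empty precisely when $A^q \subset A^+$.

We break the sequence into short exact sequences $0 \rightarrow Z_j \rightarrow C_j \rightarrow Z_{j+1} \rightarrow 0$, with $Z_0 = A^+$ and $Z_m = C_m = A(\emptyset)$. The highest degree in $Z_m$ is $\kappa-m$, and $H^{\kappa-m}(Z_m) = \Pot$. Consider the chain of connecting homomorphisms
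\begin{equation}\label{eq:chain}
\Pot \,=\, H^{\kappa-m}(Z_m) \,\longrightarrow\, H^{\kappa-m+1}(Z_{m-1}) \,\longrightarrow\, \cdots \,\longrightarrow\, H^{\kappa}(Z_0) \,=\, \Cons .
\end{equation}
We claim that the image of $\Phi$ after $i$ steps is represented by $\pm D_1 \cdots D_i \Phi \in A([i])$. Assume this for some $i < m$, and regard the same section as an element of $A([i+1])$. It is a lift, because its projection to $A([i+1] \backslash \{j\})$ vanishes for all $j \leq i$. Its differential in $A([i+1])$ equals $\pm D_1 \cdots D_{i+1} \Phi$. This proves the claim. Hence the composition (\ref{eq:chain}) is $\pm \curl$.

Now let $S \neq \emptyset$, and filter $A(S)$ by the sum of the $q_j$ for $j \in [m] \backslash S$. The graded pieces are direct sums of complexes $A_{S,E}$, with degrees raised by at most $(m-|S|)(d-2)$. In case (b), it follows that $C_0,\ldots,C_{m-1}$ have finite-dimensional cohomology. So each map in (\ref{eq:chain}) has finite-dimensional kernel and cokernel, and the same holds for their composition.

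In case (a), it follows that $H^p(C_j) = 0$ whenever $0 < j < m$ and
$$ p \,\,\geq\,\, (m-j)(d-1) + j(d-2) \,\,=\,\, \kappa-j. $$
Therefore all maps in (\ref{eq:chain}) are surjective, except possibly the last one. Moreover, descending induction on $j$ gives $H^p(Z_j) = 0$ for $j \geq 1$ and $p > \kappa-j$. In particular, $H^p(Z_1) = 0$ for $p \geq \kappa$. Both assertions now follow from the long exact sequence of $0 \rightarrow A^+ \rightarrow A \rightarrow Z_1 \rightarrow 0$.
\end{proof}

We next compute the cohomology of $A_{S,E}$. For $x \in \Conf_n$, let $x_S$ and $x_T$ be the two subconfigurations. Let $G_T$ be the stabilizer of $x_T$, with Lie algebra $\fg_T$, and let $e_S$ be the dimension of the orbit $G_T \cdot x_S \cong G_T/G_x$.

\begin{lemma}\label{lem:retract}
Let $n \geq 3$. For germs along $Gx$, we have $H^p(A_{S,E}) = 0$ for $p > e_S$. If $|T| \leq 3$ then this cohomology is a relative Lie algebra cohomology:
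\begin{equation}\label{eq:lie}
H^\bullet(A_{S,E}) \,\,\cong\,\, H^\bullet(\fg_T, G_x ;\, K_S \otimes E_x).
\end{equation}
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:BGG} at each point in $S$. Operators at different points commute, and they preserve invariant sections. Hence $A_{S,E}$ is homotopy equivalent to the complex of invariant differential forms in the variables indexed by $S$, with values in $K_S \otimes E$. The variables indexed by $T$ are parameters.

Let $\Sigma$ be a slice through $x_T$, so that $G \times_{G_T} \Sigma$ is a neighborhood of the orbit of $x_T$. If $|T| \leq 3$ then $\Sigma$ is a point. Otherwise $G_T$ is compact, and $\Sigma$ is a ball given by the tube theorem for proper actions \cite[Theorem 2.4.1]{DK}. Restriction to $\Sigma$ identifies our forms with $G_T$-invariant forms near $G_T \cdot x_S$ that depend on a parameter in $\Sigma$.

The group $G_T$ acts properly near $x_S$. Using the tube theorem again, the orbit $G_T \cdot x_S$ has arbitrarily small invariant neighborhoods $G_T \times_{G_x} B$, where $B$ is a ball in a representation of $G_x$. Scaling $B$ defines a deformation retraction $\phi_t$ onto the orbit, and it commutes with $G_T$. The homotopy operator $\omega \mapsto \int_0^1 \iota_{\partial_t} \phi^* \omega \, dt$ preserves invariance, smoothness and analyticity. Therefore our complex is homotopy equivalent to its restriction to the orbit. The latter lives in degrees $\leq e_S$. If $\Sigma$ is a point then it is the complex of invariant forms on $G_T/G_x$ with values in $K_S \otimes E_x$. This is the complex that defines the right hand side of (\ref{eq:lie}).
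\end{proof}

For $T = \emptyset$, the cohomology (\ref{eq:lie}) is known by Chevalley and Eilenberg \cite{CE}. Since $\fg$ is semisimple, nontrivial irreducible summands of $\KK$ contribute nothing, and
\begin{equation}\label{eq:CE}
H^\bullet(\fg,G_x;\KK) \,\,\cong\,\, H^\bullet\bigl(\SO(d+2)/G_x\,;\,\CC\bigr) \otimes \KK^G .
\end{equation}
The manifold $\SO(d+2)/G_x$ is compact and orientable, with finite fundamental group. By Poincar\'e duality, (\ref{eq:CE}) equals $\KK^G$ in the top degree, and it is zero in the degree just below.

\begin{proposition}\label{prop:criterion}
Let $n \geq 3$, and consider germs along an orbit with $c(x) \geq m$. Then the sequence {\rm (\ref{eq:exact})} is exact and $H^{\kappa+1}(A^+) = 0$. If $c(x) > m$ then $\curl$ is surjective.
\end{proposition}

\begin{proof}
If $|T| \geq 3$ then $G_T$ is contained in $\SO(d-1)$, whose orbits on $\Sph^d$ have dimension at most $d-2$. If $|T| \leq 2$ then the orbit of $x_T$ has dimension $|T|d$. Hence
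\begin{equation}\label{eq:eS}
e_S \,\leq\, |S|(d-2) \quad \hbox{if $\,|T| \geq 3$}, \qquad {\rm and} \qquad e_S \,=\, |S|d - c(x) \quad \hbox{if $\,|T| \leq 2$}.
\end{equation}
Thus $e_S < |S|(d-1)$ whenever $|S| < c(x)$. By Lemma \ref{lem:retract}, the hypothesis of Lemma \ref{lem:cube}(a) holds. For $S = [m]$ we get $e_S \leq \kappa$, and the inequality is strict if $c(x) > m$. This gives $H^{\kappa+1}(A) = 0$, and also $H^\kappa(A) = 0$ if $c(x) > m$.
\end{proof}

For $n=3$ we have $c(x) = 0$, so the criterion never applies. This is the reason why three-point functions behave differently.

\section{Four Points}
\label{sec4}

Let $n=4$. A principal orbit has codimension two, which is too small for Proposition \ref{prop:criterion} in general. The key is to use concyclic configurations instead. Their orbits have dimension $3d$ and hence codimension $d$.

Let $\cU$ be the dense open subset of $\Conf_4$ obtained by removing all configurations that lie on a circle in a cyclic order other than $1,2,3,4$. In terms of the usual complex cross-ratio $z$, this is the cut plane $\CC \backslash \bigl((-\infty,0] \cup [1,\infty)\bigr)$ used in the conformal bootstrap. Relabeling the points gives three such domains, and they cover $\Conf_4$. Hence the next theorem implies Theorem \ref{thm:main} for $n=4$. Recall that the currents may sit at any of the four points.

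\begin{theorem}\label{thm:four}
If $m \neq d$ then every conserved correlator on $\cU$ has a potential on $\cU$. If $m=d=4$ then the cokernel of $\curl$ on $\cU$ is isomorphic to $\KK^G$. If $m=d=3$ then the cokernel is the finite-dimensional space {\rm (\ref{eq:top})} below, which is zero unless the dimension of the remaining field is an integer $\geq 3$.
\end{theorem}

\begin{proof}
Let $x \in \cU$ consist of the vertices of a square, in cyclic order. We first show that (\ref{eq:lie}) holds for sections over all of $\cU$. Given $S$, choose $i \in S$. Use $G$ to move the points $i-1$, $i+1$, $i+2$ to $0$, $e$, $\infty$, where $e$ is a unit vector and indices are modulo $4$. The configuration is in $\cU$ if and only if the $i$th point lies in
$$ \RR^d \,\backslash\, \{\, te \,:\, t \leq 0 \ \hbox{ or } \ t \geq 1 \,\}. $$
This set is star-shaped with center $e/2$. The linear contraction to the center commutes with the stabilizer $\SO(d-1)$ of $(0,e,\infty)$. It therefore defines an analytic $G$-equivariant deformation retraction of $\cU$ onto the orbit $Gx$, which moves only the $i$th point. In particular, it fixes the points in $T$. The homotopy operator in the proof of Lemma \ref{lem:retract} now gives (\ref{eq:lie}) on $\cU$.

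Since $c(x) = d$, the proof of Proposition \ref{prop:criterion} shows that $\curl$ is surjective on $\cU$ for $m < d$, and that its cokernel is $H^\kappa(A)$ for $m=d$. If $m=d=4$ then $\kappa = 12 = \dim Gx$. So the cokernel is $\KK^G$, by (\ref{eq:CE}).

Next let $d = 3$ and $|S| = 3$, so $e_S = 6$. Now $\fg_T = \fp$ is the stabilizer of one point. Its nilradical $\fn$ is the cotangent space at that point, so it has weight one. By duality in relative Lie algebra cohomology \cite[Chapter III]{KV}, the top degree in (\ref{eq:lie}) is a space of coinvariants:
\begin{equation}\label{eq:top}
H^6(A_{S,E}) \,\,\cong\,\, \bigl(\, K_S \otimes E_x \otimes \wedge^3 \fn^* \,\bigr)_{\fp}.
\end{equation}
The weights of $K_S/\fn K_S$ are the lowest weights of the irreducible summands of $K_S$. They are integers $\leq 0$. The line $\wedge^3 \fn^*$ has weight $-3$. Hence (\ref{eq:top}) is zero unless the dimension of the field $E$ is an integer $\geq 3$. This settles the case $m=d=3$, where $\kappa = 6$.

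The remaining case is $d=3$ and $m=4$. For $|S| \leq 2$ we have $e_S < 2|S|$ by (\ref{eq:eS}). For $|S| = 3$, the admissible bundles are $\cB^0_j$ and $\cB^1_j$. Their dimensions are at most one, so (\ref{eq:top}) is zero. Thus Lemma \ref{lem:cube}(a) applies. We have $\kappa = 8$ and $\dim Gx = 9$, so (\ref{eq:CE}) gives
\begin{equation}\label{eq:d3}
H^8(A) \,=\, 0 \qquad {\rm and} \qquad H^9(A) \,\cong\, \KK^G.
\end{equation}
The first equation says that $\curl$ is surjective.
\end{proof}

The obstruction has a concrete meaning. One turns $\Psi$ into a closed differential form, and one takes the class of its restriction to a concyclic orbit. That class is the same for all concyclic orbits in $\cU$.

\begin{example}[$m=d=4$, spin one]
Here $\Psi$ is a closed $12$-form. Put $x_i = t_i e$ with $t_1 < t_2 < t_3 < t_4$. Along the line $\RR e$, the conformal vector fields are the polynomials of degree $\leq 2$ in $t$ with coefficients in $\RR^4$. We evaluate the form on the twelve monomial vector fields. The result factors into four $3 \times 3$ Vandermonde determinants, and up to sign it equals
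\begin{equation}\label{eq:constant}
\prod_{1 \leq i < j \leq 4} (t_i-t_j)^2 \,\cdot\, \epsilon_{a_1a_2a_3a_4}\, \Psi^{a_1a_2a_3a_4}(t_1e,\,t_2e,\,t_3e,\,t_4e).
\end{equation}
This quantity is constant for every conserved correlator on $\cU$. A potential on $\cU$ exists if and only if the constant is zero. By Theorem \ref{thm:four}, all values of the constant occur. Since (\ref{eq:constant}) is odd under reflections, every parity-even correlator has a potential.
\end{example}

Theorem \ref{thm:four} applies to correlators with nontrivial Ward identities, such as that of four stress tensors. There is no contradiction, because the small spheres on which the charges are measured do not lie in $\cU$. Such a correlator cannot have a potential on all of $\Conf_4$. We now show that only finitely many conditions are needed to have one.

\begin{theorem}\label{thm:global}
For smooth sections on $\Conf_4$, and for all $d \geq 3$ and $m$, the kernel and the cokernel of $\,\curl : \Pot \rightarrow \Cons$ are finite-dimensional. Hence there are finitely many conserved correlators $\Psi_1,\ldots,\Psi_r$ such that every conserved correlator on $\Conf_4$ equals
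$$ c_1 \Psi_1 + \cdots + c_r \Psi_r \,+\, \curl \Phi, $$
where the $c_j$ are constants and the potential $\Phi$ is defined on all of $\,\Conf_4$.
\end{theorem}

\begin{proof}
Cover $\Conf_4$ by the three relabelings of $\cU$. On each of them, $A_{S,E}$ has finite-dimensional cohomology by (\ref{eq:lie}). Any two of them intersect in the set $\cU_0$ of configurations that are not concyclic. In the frame used above, $\cU_0$ is given by $x_i \in \RR^d \backslash \RR e$. This set retracts equivariantly onto a single orbit of $\SO(d-1)$. So (\ref{eq:lie}) also holds on $\cU_0$, now with $x$ principal. Since the action is proper, invariant partitions of unity exist. By the Mayer--Vietoris sequence, $A_{S,E}$ has finite-dimensional cohomology on $\Conf_4$. Now apply Lemma \ref{lem:cube}(b).
\end{proof}

\begin{remark}
Suppose that $\Psi$ is symmetric under some permutations of identical fields that preserve the domain. By averaging, we can choose the potential to have the same symmetry. On $\cU$, this includes the crossing symmetry which swaps the points $1$ and $3$.
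\end{remark}

\section{Five or More Points}
\label{sec5}

With more points, the orbits have larger codimension, and the picture becomes simpler.

\begin{theorem}\label{thm:five}
Let $n \geq 5$ and $x \in \Conf_n$. Every germ of a conserved correlator along $Gx$ has a potential, unless $m=n=5$ and $x$ is principal. In that case the cokernel of $\curl$ is $\KK^G$, and every conserved correlator that is defined on all of $\,\Conf_5$ has class zero in it.
\end{theorem}

\begin{proof}
We compute $c(x)$ by adding one point at a time. The $j$th point contributes the codimension in $\Sph^d$ of its orbit under the stabilizer of the previous points. This contribution is zero for $j \leq 3$, and it is at least two for $j \geq 4$. If the first four points are concyclic then the fourth contributes $d \geq 3$. Otherwise their stabilizer is $\SO(d-2)$, and the fifth point contributes at least three. In either case,
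\begin{equation}\label{eq:codim}
c(x) \,\,\geq\,\, 5 + 2(n-5) \,\,\geq\,\, n .
\end{equation}
For $n=5$, equality holds precisely for principal $x$. So we have $c(x) > m$, except in the case named in the theorem. The first assertion follows from Proposition \ref{prop:criterion}. In the exceptional case, $\kappa = 5(d-1) = \dim Gx$, and the cokernel is $H^\kappa(A) \cong \KK^G$ by (\ref{eq:CE}).

Now let $\Psi$ be defined on all of $\Conf_5$, and let $\omega$ be the corresponding closed invariant $\KK$-valued form of degree $\kappa$. The class of $\Psi$ at a principal configuration $y$ is zero if and only if the restriction of $\omega$ to $Gy$ is the differential of an invariant form. A principal orbit has a neighborhood $G/G_y \times B$, where $B$ is a ball on which $G$ acts trivially. Every orbit in this neighborhood is an equivariant deformation retract of it. Hence the set of principal $y$ where the class vanishes is open and closed in the set of all principal configurations. The latter is dense and connected, by the principal orbit theorem \cite[Theorem 2.8.5]{DK}.

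It thus suffices to find one such $y$. A concyclic configuration of five points has $c = 2d > 5$. So $\Psi$ has a potential in a neighborhood of it, and any principal $y$ in that neighborhood will do.
\end{proof}

Theorems \ref{thm:four} and \ref{thm:five} together prove Theorem \ref{thm:main}.

In the study of weakly broken symmetries \cite{BHJM}, the divergence of a current is prescribed instead of being zero. Let $F_1,\ldots,F_m$ be invariant sections of the appropriate bundles, and consider the system
\begin{equation}\label{eq:sources}
\dv_i \Psi \,=\, F_i \qquad \hbox{for $\,i=1,\ldots,m$.}
\end{equation}
We call the sources {\em compatible} if $\dv_j F_i = \dv_i F_j$ for all $i \neq j$. This is clearly necessary.

\begin{corollary}
For compatible sources, {\rm (\ref{eq:sources})} has an invariant solution near every configuration if $n \geq 5$. It has one on $\cU$ if $n=4$, unless $d=3$ and $m=4$. In that last case, the sources for which a solution exists have codimension $\dim \KK^G$ among the compatible ones.
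\end{corollary}

\begin{proof}
The quotient of the compatible sources by the solvable ones is $H^{\kappa+1}(A^+)$. For $n \geq 5$, this vanishes by (\ref{eq:codim}) and Proposition \ref{prop:criterion}. For $n=4$ and $m \leq d$, the same argument applies on $\cU$. For $d=3$ and $m=4$, we use Lemma \ref{lem:cube}(a) and (\ref{eq:d3}).
\end{proof}

\begin{remark}
The complex (\ref{eq:BGG}) exists for every finite-dimensional irreducible representation $K$ of the spin cover of $G$. Its other terms describe conserved spinors, forms and tensors of mixed symmetry. Suppose the $i$th field is a section of $\cB_i^{q_i}$ annihilated by $D_i$, where $q_i \geq 1$. Lemmas \ref{lem:cube} and \ref{lem:retract} hold with the same proofs, after replacing $|S|(d-1)$ by $\sum_{i \in S} q_i$. At a concyclic configuration, $e_S$ is the maximum of $0$ and $(3-|T|)d$. So potentials exist there whenever $\sum_{i \in S} q_i > (3-|T|)d$ for all $S$ with $|T| \leq 2$.
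\end{remark}

\section{Free Functions}
\label{sec6}

In this section, all sections are real analytic and $n \geq 4$. A potential has more components than are needed, because of gauge freedom. We now remove the superfluous ones. The method adapts the Cauchy problem of \cite{Dym,KSD} from correlators to their potentials.

\begin{lemma}\label{lem:symbol}
The symbol sequence of {\rm (\ref{eq:BGG})} at a nonzero real covector $p$ is exact. As a module over the group $\SO(d-1)$ that fixes $p$, the cokernel of the symbol of $\,\cB^{d-3} \rightarrow \cB^{d-2}$ is
\begin{equation}\label{eq:little}
\rho \,\,=\,\, [s'] \oplus [s'+1] \oplus \cdots \oplus [s].
\end{equation}
\end{lemma}

\begin{proof}
Restrict the two complexes in Proposition \ref{prop:BGG} to those sections over $\RR^d$ on which translations act by the character $a \mapsto e^{i p \cdot a}$. The first complex becomes the symbol sequence. The second becomes the Koszul complex of $d$ commuting operators on $K$, each of which is $i p_j$ plus a nilpotent operator. One of them is invertible, so this complex is exact. Our cokernel is therefore the kernel of the symbol of $\dv$, which is a surjection $[s] \rightarrow [s-\ell]$. The branching rule from $\SO(d)$ to $\SO(d-1)$ gives (\ref{eq:little}).
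\end{proof}

Write $\rho_i$ for the module (\ref{eq:little}) if $i \leq m$, and for the type of the $i$th field if $i > m$. We set
\begin{equation}\label{eq:N}
N \,\,=\,\, \dim\, (\rho_1 \otimes \cdots \otimes \rho_n)^{\SO(d+2-n)},
\end{equation}
where the group is trivial for $n > d$. This is the number of functional degrees of freedom found in \cite{KSD}. For conserved currents, it counts the tensor structures in scattering amplitudes of massless particles in dimension $d+1$. Table \ref{tab:N} shows some values.

\begin{table}[h]
$$ \begin{matrix}
s \,\backslash\, d & 3 & 4 & \geq 7 \\
1 & 81,\, {\bf 16} & 70,\, {\bf 19} & 43,\, {\bf 10} \\
2 & \quad 625,\, {\bf 16} \quad & \quad 1107,\, {\bf 85} \quad & \quad 633,\, {\bf 56} \quad
\end{matrix} $$
\vspace{-0.5cm}
\caption{The number of tensor structures, and the number $N$ of free functions, for four conserved currents of spin $s$. No parity or permutation symmetry is imposed. \label{tab:N}}
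\end{table}

Fix $x \in \Conf_n$. Choose a real invariant function $\tau$ whose partial differentials $p_i = d_i \tau$ are all nonzero at $x$. A generic linear combination of logarithms of cross-ratios has this property, because $d_i \log (P_{ij}/P_{ik})$ never vanishes for $j \neq k$. For $i \leq m$, let $\sigma_i : \cB_i^{d-3} \rightarrow \cB_i^{d-2}$ be the symbol of $D_i$ at $p_i$. This is an equivariant map of constant rank between bundles over a neighborhood of $Gx$. Choose an invariant subbundle $R_i \subset \cB_i^{d-2}$ that is complementary to its image, for instance the orthogonal complement. For $i > m$, let $R_i$ be the bundle of the $i$th field. We set $R = R_1 \otimes \cdots \otimes R_n$.

\begin{theorem}\label{thm:free}
Near $x$, every potential differs from an invariant section of $R$ by a pure gauge term. If $x$ is principal then there are fixed potentials $\Phi_1,\ldots,\Phi_N$ such that the curls near $x$ are exactly the expressions
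\begin{equation}\label{eq:general}
\curl\,(\, f_1 \Phi_1 + f_2 \Phi_2 + \cdots + f_N \Phi_N ),
\end{equation}
where $f_1,\ldots,f_N$ are arbitrary invariant functions. No linear differential operator acting on fewer than $N$ invariant functions produces all of these correlators.
\end{theorem}

\begin{proof}
Let $M_i = \cB_i^{d-2}$ for $i \leq m$ and $M_i = R_i$ for $i > m$. Then $M = M_1 \otimes \cdots \otimes M_n$ is the bundle of potentials. Let $U_i$ be the orthogonal complement of the kernel of $\sigma_i$, and set
$$ L_i \,\,=\,\, R_1 \otimes \cdots \otimes R_{i-1} \otimes U_i \otimes M_{i+1} \otimes \cdots \otimes M_n \qquad \hbox{for $\,i \leq m$.} $$
Each $\sigma_i$ is injective on $L_i$, and we have $M = R \oplus \sigma_1(L_1) \oplus \cdots \oplus \sigma_m(L_m)$. Given a potential $\Phi$, consider the following system for sections $\lambda_i$ of $L_i$:
\begin{equation}\label{eq:CK}
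D_1 \lambda_1 + \cdots + D_m \lambda_m \,\,\equiv\,\, \Phi \qquad {\rm modulo} \,\, R.
\end{equation}
Use $\tau$ as one of the coordinates near $x$, and let $o_i$ be the order of $D_i$. The direct sum decomposition of $M$ says that (\ref{eq:CK}) can be solved for the derivatives $\partial_\tau^{o_i} \lambda_i$. By the Cauchy--Kovalevskaya theorem, there is a unique analytic solution near $x$ whose Cauchy data on the hypersurface $\{\tau = \tau(x)\}$ are zero.

Every $\xi \in \fg$ is tangent to this hypersurface, and it commutes with the system. Hence $\xi \cdot \lambda$ solves the homogeneous system with zero Cauchy data, and so $\xi \cdot \lambda = 0$. Since $G_x$ is connected, $\lambda$ extends to an invariant germ along $Gx$. This proves the first assertion.

If $x$ is principal then $G_x = \SO(d+2-n)$ acts trivially on a slice through $x$. The invariant sections of $R$ then form a free module over the invariant functions, of rank $\dim (R_x)^{G_x}$. This rank equals $N$ by Lemma \ref{lem:symbol}, since $G_x$ fixes each $p_i$. We take $\Phi_1,\ldots,\Phi_N$ to be a basis.

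Finally, by Lemma \ref{lem:symbol}, the symbol of $\curl$ at $d\tau$ maps $R$ isomorphically onto a subbundle $R'$ of the bundle of correlators. Let $\pi$ be the orthogonal projection onto $R'$. The same Cauchy--Kovalevskaya argument shows that $\pi \circ \curl$ maps the invariant sections of $R$ onto those of $R'$. So the $j$-jets at $x$ of the correlators (\ref{eq:general}) span a space of dimension at least $N \binom{j+c}{c}$, where $c = c(x)$. An operator of order $o$ acting on $N-1$ invariant functions yields dimension at most $(N-1)\binom{j+o+c}{c}$. This is smaller for large $j$.
\end{proof}

By Theorem \ref{thm:main}, if $(n,m) \neq (4,d)$ then every conserved correlator on $\Conf_n$ has the form (\ref{eq:general}) near every principal configuration. We now specialize to $d=3$. For $n$ currents, (\ref{eq:N}) gives $N = 2^n \ell_1 \cdots \ell_n$, regardless of the spins. This brings us back to the Introduction.

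\begin{corollary}
Let $d=3$, and let $\Psi$ be an analytic correlator on $\Conf_n$ of $n \geq 4$ conserved currents, with spins $s_1,\ldots,s_n$ and $\ell_1 = \cdots = \ell_n = 1$. Then $\Psi$ has the form {\rm (\ref{eq:formula})} near every configuration in which no four cyclically consecutive points are concyclic. Conversely, {\rm (\ref{eq:formula})} is a conserved correlator for every choice of the invariant functions $f_I$.
\end{corollary}

\begin{proof}
In the embedding space formalism, a field of type $[s]$ and dimension $\Delta$ is a function of degree $-\Delta$ in $P_i$ and degree $s$ in $W_i$ that is unchanged under $W_i \mapsto W_i + \alpha P_i$. Both $V_i$ and $Y_i$ have degree one in $P_i$ and in $W_i$, and degree zero in all other vectors. Hence the expression inside the parentheses in (\ref{eq:formula}) has degree $s_i-2$ in $P_i$. It is therefore a potential, and this proves the converse.

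Fix $i$, set $(j,k,l) = (i+1,i+2,i+3)$, and move $x_i$ to infinity. A tensor of type $[s]$ at that point is a form of degree $s$ on the cone $\{z \in \CC^3 : z \cdot z = 0\}$. Up to nonzero real factors,
$$ V_i \,=\, (x_j-x_k) \cdot z, \qquad V_{i,jl} \,=\, (x_j-x_l) \cdot z, \qquad Y_i \,=\, \det(x_j-x_k,\,x_j-x_l,\,z). $$
These three linear forms are independent, because $x_j,x_k,x_l$ are not collinear. The second one is a multiple of $d_i \log \bigl(P_{ij}P_{kl}/(P_{il}P_{jk})\bigr)$. Hence, for a generic choice of $\tau$, the real linear forms $p_i \cdot z$, $V_i$ and $Y_i$ are independent for all $i$.

The map $\sigma_i$ is multiplication by $p_i \cdot z$. Its cokernel is the space of forms of degree $s_i$ on the two isotropic lines in the plane $\{p_i \cdot z = 0\}$. These lines are distinct and not real, while $V_i$ and $Y_i$ are real coordinates on that plane. So $V_i$ vanishes on neither line, and $Y_i/V_i$ takes different values on them. We may thus take $R_i$ to be the bundle spanned by $V_i^{s_i}$ and $Y_i V_i^{s_i-1}$. The $2^n$ terms in (\ref{eq:formula}) then form an invariant frame of $R$. The result follows from Theorems \ref{thm:main} and \ref{thm:free}.
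\end{proof}

Several questions remain open. We do not know the number $r$ in Theorem \ref{thm:global}, nor whether the Ward identities account for all of it. It would be desirable to have a global version of Theorem \ref{thm:five}. We also do not know whether the constant (\ref{eq:constant}) can be nonzero in a unitary conformal field theory.

\end{document}
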